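\documentclass{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,hyperref}

\newcommand{\aperf}{\mathrm{APerf}}
\newcommand{\perf}{\mathrm{Perf}}
\newcommand{\md}{\mathrm{Mod}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Ob}{\overline{\mathcal{O}}}
\newcommand{\sol}{\blacksquare}
\newcommand{\Ds}{\mathcal{D}_{\blacksquare}}
\newcommand{\triplearrows}{\begin{smallmatrix} \to \\ \to \\ \to \end{smallmatrix}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
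\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title{A criterion for descent of almost perfect complexes in rigid geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maps of rings along which almost perfect complexes on rigid generic
fibers descend universally: they are exactly those along which the structure sheaf does,
and we describe them explicitly. This sharpens the descent theorems of Drinfeld and
Mathew. In particular, derived descent holds along a map from an affinoid algebra to an
arbitrary Banach algebra if and only if every maximal ideal lifts. We also prove descent
for unbounded solid complexes.
\end{abstract}

\maketitle

\section{Introduction}

Fix a connective $E_\infty$-ring $R$, for instance an ordinary ring, and a finitely
generated ideal $I \subset \pi_0(R)$. By an \emph{algebra} we mean a connective
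$E_\infty$-$R$-algebra. An algebra $S$, with derived $I$-completion $\widehat{S}$, has a
``generic fiber''
\[ U_S = \spec(\widehat{S}) \setminus V(I). \]
The basic case is $R = \OK$ and $I = (\pi)$, where $K$ is a complete nonarchimedean field
and $0 < |\pi| < 1$. There $U_S = \spec \widehat{S}[1/\pi]$, and every commutative Banach
$K$-algebra has the form $\widehat{S}[1/\pi]$.

Say that a functor $F$ on algebras \emph{descends along} $f \colon S \to S'$ if
\[ F(S) \xrightarrow{\sim} \varprojlim \left( F(S') \rightrightarrows F(S' \otimes_S S')
\triplearrows \dots \right), \]
and that it descends \emph{universally} along $f$ if it descends along every base change
of $f$. Flat descent on generic fibers is due to Bosch--G\"ortz \cite{BG} and Gabber for
coherent modules on affinoids, and to Drinfeld \cite[Th.~3.11]{Dri} for vector bundles
without finiteness hypotheses. Mathew extended it as follows.

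\begin{theorem}[{Mathew \cite[Th.~7.8 and Th.~5.8]{Mat}}] \label{mathew}
\leavevmode
\begin{enumerate}
\item Almost perfect complexes on $U_S$ satisfy hyperdescent in $S$ for the
$I$-completely flat topology.
\item The functors $S \mapsto \aperf(U_S)$ and $S \mapsto \aperf(U_S)_{\geq 0}$ descend
along descendable maps.
\end{enumerate}
\end{theorem}

Here $S \to S'$ is \emph{descendable} (a ``universal descent morphism'' in \cite{Mat}) if
$S$ lies in the thick subcategory of $\md(S)$ generated by the $S'$-modules.

In commutative algebra, faithfully flat descent has a definitive form, due to Olivier and
Joyal--Tierney: modules descend along a ring map exactly when functions descend
universally, and this happens exactly when the map is pure (see \cite[Sec.~3]{AF}). The
purpose of this note is to put Theorem~\ref{mathew} in such a form.

\begin{definition}[$\eta$-covers] \label{etacover}
Given a map of algebras $f \colon S \to S'$, let $J = \fib(f)$ and let
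$\iota_m \colon J^{\otimes m} \to S$ be the $m$th tensor power of $J \to S$. We call $f$
an \emph{$\eta$-cover} if there exists $m \geq 1$ such that, for every discrete $I$-power
torsion $\pi_0(S)$-module $M$, the image of
\[ \pi_0( J^{\otimes m} \otimes_S M) \to M \]
is annihilated by $I^m$.
\end{definition}

For example, it is enough that a fixed power of $I$ annihilate all the kernels of
$M \to \pi_0(M \otimes_S S')$. Both kinds of covers in Theorem~\ref{mathew} are
$\eta$-covers. Our main result is the following.

\begin{theorem} \label{main}
For a map of algebras $f \colon S \to S'$, the following are equivalent.
\begin{enumerate}
\item $f$ is an $\eta$-cover.
\item All of the functors sending $T$ to $\aperf(U_T)$, $\aperf(U_T)_{\geq 0}$,
$\perf(U_T)$, and $\perf_{[a,b]}(U_T)$ for $a \leq b$, descend universally along $f$.
\item One of these functors, e.g., $\mathrm{Vect} = \perf_{[0,0]}$, descends universally
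along $f$.
\item The functor $T \mapsto R\Gamma(U_T, \mathcal{O})$ descends universally along $f$.
\end{enumerate}
\end{theorem}

Thus effectivity of descent data never imposes an additional condition. The same is true
for infinite covering families and for hypercovers. Call a Grothendieck topology
\emph{countable} if each covering sieve contains a countably generated covering sieve;
this includes all topologies defined by finite families.

\begin{theorem} \label{topologies}
Let $\tau$ be a countable topology on the opposite of the $\infty$-category of algebras.
The following are equivalent.
\begin{enumerate}
\item $S \mapsto \aperf(U_S)$ is a $\tau$-sheaf.
\item $S \mapsto R\Gamma(U_S, \mathcal{O})$ is a $\tau$-sheaf.
\item Every $\tau$-covering sieve contains finitely many maps $S \to S_j$ such that
$S \to \prod_j S_j$ is an $\eta$-cover.
\end{enumerate}
In this case, the sheaf in (1) is hypercomplete if and only if the sheaf in (2) is.
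\end{theorem}

In particular, Theorem~\ref{mathew}(1) remains true for the \emph{$I$-completely pure}
topology, in which $S \to S'$ is a cover if $\pi_*(M) \to \pi_*(M \otimes_S S')$ is
injective for all $I$-torsion $M \in \md(S)$ (Corollary~\ref{purehyper}).

Over an affinoid base, the criterion becomes a condition on points. Let $A \to B$ be a
bounded map from a (strictly) $K$-affinoid algebra to any commutative Banach $K$-algebra.
Choose open bounded $\OK$-subalgebras $S \subset A$ and $S' \subset B$, with $S$
topologically of finite type and mapping into $S'$. Let $B^\bullet$ be obtained from the
\v{C}ech nerve of $S \to S'$ by completing and inverting $\pi$; its terms are the derived
completed tensor powers of $B$ over $A$.

\begin{theorem} \label{affinoid}
The functor $\aperf(A) \to \tot \aperf(B^\bullet)$ is an equivalence if and only if
$\mathfrak{m}B \neq B$ for every maximal ideal $\mathfrak{m} \subset A$, if and only if
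$S \to S'$ is an $\eta$-cover.
\end{theorem}

No flatness or finiteness is required of $B$; it could be the bounded product of all the
residue fields $A/\mathfrak{m}$. Finally, the finiteness condition on the complexes can
also be dropped. For $R$ discrete, let $\Ds(U_S)$ be the unbounded $\infty$-category of
solid modules on $U_S$ in the sense of Clausen--Scholze, for the analytic structure
induced from $\mathbb{Z}_\sol$ (Construction~\ref{solidcons}).

\begin{theorem} \label{solid}
Suppose $R$ is discrete. Then $S \mapsto \Ds(U_S)$ is a hypercomplete sheaf for the
$I$-completely pure topology, hence for the $I$-completely flat topology. If $S$ is
discrete, this functor descends along $S \to S'$ if and only if $S \to S'$ is an
$\eta$-cover.
\end{theorem}

The two directions of Theorem~\ref{main} rest on two features of the generic fiber. First,
it forgets any finite number of summands in a sum of bounded torsion modules. A diagonal
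argument then extracts the uniform bound of Definition~\ref{etacover} from descent for
functions. Second, it commutes with $\aleph_1$-filtered colimits. Up to a factor supported
on $V(I)$, an $\eta$-cover of a discrete ring is such a colimit of maps which are
descendable after completion, and to these we apply Theorem~\ref{mathew}(2). We do not use
Theorem~\ref{mathew}(1), which therefore receives a new proof. The additional input for
Theorem~\ref{affinoid} is Bhatt's derived direct summand theorem \cite{Bha}.

Definition~\ref{etacover} is a version up to isogeny of \emph{phantom descendability}. For
uncompleted tensor products, Burklund showed that phantom descendable maps satisfy descent
for modules. This is recorded by Mao--Mondal \cite[Sec.~5]{MM}, who extend it to
dualizable $\infty$-categories and show that a condition on $\pi_0$ suffices for
bounded-below modules. Solid descent was proved by Mikami \cite{Mik1, Mik2} for faithfully
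flat maps of affinoid algebras, and by Ansch\"utz--Mann \cite[Th.~1.4]{AM} for adic maps
which are descendable modulo $I^n$ with index independent of $n$. These authors also treat
analytic structures which we do not consider. On the other hand, faithfully flat maps need
not be descendable \cite[Ch.~2]{Zel}. See also \cite{And} for the analytic topology, and
\cite{LNRZ} and its references for $v$-descent of perfect complexes on perfectoid spaces.
We do not know whether the countability hypothesis in Theorem~\ref{topologies} is needed
for the equivalence of (1) and (2).

\subsection*{Conventions}
We follow \cite{HA, SAG} and index homologically. Tensor products and completions are
derived unless stated otherwise, and sheaves on large sites are taken in a larger
universe. We write $S'^\bullet$ for the \v{C}ech nerve of $S \to S'$. The tower
$\{J^{\otimes m}\}$ is identified with $\{\fib(S \to \tot_{m-1} S'^\bullet)\}$
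\cite[Prop.~2.14]{MNN}.

Fix generators $x_1, \dots, x_d$ of $I$, with $d \geq 1$, and put
$R_n = \bigotimes_i \cofib(x_i^n \colon R \to R)$. For an $R$-module $M$, set
\[ \widehat{M} = \varprojlim_n M \otimes_R R_n, \quad
\Gamma_I M = \varinjlim_n \Hom_R(R_n, M), \quad
LM = \cofib(\Gamma_I M \to M), \quad M_\eta = L \widehat{M}. \]
Thus $S_\eta = R\Gamma(U_S, \mathcal{O})$. We use the following standard facts
\cite[Ch.~7]{SAG}. The functor $\Gamma_I$ is right adjoint to the inclusion of $I$-torsion
modules, and is given by tensoring with $\bigotimes_i \fib(R \to R[1/x_i])$. The map
$\Gamma_I M \to M$ is an equivalence after completion. Completion preserves connectivity,
and, being a countable limit, commutes with $\aleph_1$-filtered colimits.

\section{Covers up to isogeny}

\subsection{Generalities}
It is convenient to have a variant of Definition~\ref{etacover} which involves all torsion
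module spectra.

\begin{definition}[$I$-phantoms and uniform $\eta$-covers]
A map $\varphi$ of $S$-modules is an \emph{$I$-phantom} if $\varphi \otimes_S M$ is zero
on homotopy groups for every $I$-torsion $M \in \md(S)$. A map $S \to S'$ is a
\emph{uniform $\eta$-cover} if, for some $m \geq 1$, all the maps $x_i^m \iota_m$ are
$I$-phantoms. It is \emph{$I$-completely pure} if $\iota_1$ is an $I$-phantom.
\end{definition}

\begin{remark} \label{sorites}
An $I$-completely pure map is a uniform $\eta$-cover. A uniform $\eta$-cover is an
$\eta$-cover, since $I^{dm} \subset (x_1^m, \dots, x_d^m)$. All three notions are stable
under base change. If a composite $S \to T \to S'$ has one of these properties, then so
does $S \to T$, because its map $\iota_m$ factors through that of the composite.
\end{remark}

\begin{example}
A descendable map is a uniform $\eta$-cover, as $\iota_m = 0$ for $m \gg 0$.

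An $I$-completely faithfully flat map $S \to S'$ is $I$-completely pure. Indeed, base
change is by definition $t$-exact and conservative on $I$-torsion modules, so we need only
consider discrete $M$. If $M_0$ is the kernel of $M \to M \otimes_S S'$, then
$M_0 \otimes_S S' \to M \otimes_S S'$ is both injective and zero, whence $M_0 = 0$.
\end{example}

\begin{example} \label{nonexample}
If a surjection $S \to S/\mathfrak{a}$ of discrete rings is an $\eta$-cover, then testing
on $M = S/I^r S$ gives $I^m \mathfrak{a}^m \subset \bigcap_r I^r S$. So for $I = (\pi)$,
the universal homeomorphism $\OK[y_1, y_2, \dots]/(y_k^k)_{k \geq 1} \to \OK$ is not an
$\eta$-cover. Hence Theorem~\ref{affinoid} needs a finiteness hypothesis on $A$.
\end{example}

\begin{proposition} \label{uniform}
If $S$ is discrete, every $\eta$-cover $S \to S'$ is uniform.
\end{proposition}
\begin{proof}
Take $m$ as in Definition~\ref{etacover}, fix $i$, and write $\varphi \colon N \to S$ for
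$x_i^m \iota_m$. It suffices to show that $\varphi^{\otimes (d+1)}$ is an $I$-phantom. Say
that $M \in \md(S)$ has \emph{level $\leq a$} if $\varphi^{\otimes a} \otimes X \otimes M$
is zero on homotopy groups for all $X \in \md(S)$. We will use twice that a chain complex
$C$ maps to the module $C_0/\partial C_1$, placed in degree zero, injectively on $H_0$.

Let $E$ be a discrete torsion module. Then $X \otimes E$ is represented by a complex of
torsion modules, so it maps to a discrete torsion module injectively on $\pi_0$. By
hypothesis, $\varphi \otimes X \otimes E$ is therefore zero on $\pi_0$. As $X$ may be
shifted, $E$ has level $\leq 1$.

If $M' \to M \to M''$ is a cofiber sequence with $M', M''$ of levels $\leq a$ and
$\leq b$, then $M$ has level $\leq a+b$. Indeed, the image in
$\pi_*(N^{\otimes a} \otimes X \otimes M)$ of a class in
$\pi_*(N^{\otimes (a+b)} \otimes X \otimes M)$ vanishes in
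$\pi_*(N^{\otimes a} \otimes X \otimes M'')$. It thus comes from
$\pi_*(N^{\otimes a} \otimes X \otimes M')$, and dies in $\pi_*(X \otimes M)$.

Now let $M$ be any $I$-torsion module, and choose a map $M \to E$ to a discrete module
which is injective on $\pi_0$. It factors through $\Gamma_I E$. This module has torsion
homotopy groups, concentrated in degrees $[-d, 0]$, so it has level $\leq d+1$. Since
$\pi_0(M)$ injects into $\pi_0(\Gamma_I E)$, the map $\varphi^{\otimes(d+1)} \otimes M$ is
zero on $\pi_0$. Shifting $M$ gives the claim.
\end{proof}

\subsection{Countable approximation}
The next lemma is a form of the classical fact that a composite of two phantom maps with
countable source vanishes. Such countability arguments were applied to descendability in
\cite[Sec.~3]{MGal} and \cite[Sec.~11]{BS}.

\begin{lemma} \label{twophantoms}
Let $\varphi \colon N \to N'$ and $\psi \colon N' \to N''$ be $I$-phantoms, with $N$ an
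$\aleph_1$-compact $S$-module. Then $\psi \varphi$ is null after $I$-completion.
\end{lemma}
\begin{proof}
Testing on $P^\vee \otimes_S \Gamma_I S$ shows that $\Gamma_I \varphi$ and $\Gamma_I \psi$
annihilate every map from a perfect module $P$. The module
$\Gamma_I N = N \otimes_S \Gamma_I S$ is $\aleph_1$-compact, hence a sequential colimit of
perfect modules $P_k$. So there is a cofiber sequence
$\bigoplus P_k \to \Gamma_I N \to \bigoplus P_k[1]$. The map $\Gamma_I \varphi$ factors
through $\bigoplus P_k[1]$, and therefore $\Gamma_I(\psi \varphi) = 0$. Now complete.
\end{proof}

\begin{proposition} \label{approx}
A uniform $\eta$-cover $S \to S'$ is an $\aleph_1$-filtered colimit of maps
$S \to S'_\lambda$ with the following property:
\begin{equation} \label{star} \tag{$*$}
\text{for some $n \geq 1$, all the maps $x_i^n \iota_n$ are null after $I$-completion.}
\end{equation}
\end{proposition}
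\begin{proof}
Write $S'$ as an $\aleph_1$-filtered colimit of $\aleph_1$-compact connective $S$-algebras
$S'_\lambda$. These are $\aleph_1$-compact as $S$-modules: that property holds for the
free algebra on one generator, and is preserved by pushouts (via the bar construction),
sequential colimits, and retracts. Hence the modules $J_\lambda^{\otimes k}$, for
$J_\lambda = \fib(S \to S'_\lambda)$, are $\aleph_1$-compact. By Remark~\ref{sorites},
there is an $m$ such that each $x_i^m \iota_m \colon J_\lambda^{\otimes m} \to S$ is an
$I$-phantom. Then $x_i^{2m} \iota_{2m}$ is a composite
$J_\lambda^{\otimes 2m} \to J_\lambda^{\otimes m} \to S$ of two $I$-phantoms, and
Lemma~\ref{twophantoms} applies.
\end{proof}

\begin{lemma} \label{ideal}
Let $B$ be a commutative algebra in a stably symmetric monoidal $\infty$-category, and
define $\iota_n \colon J^{\otimes n} \to \mathbf{1}$ using $J = \fib(\mathbf{1} \to B)$.
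Let $y_1, \dots, y_d$ be endomorphisms of $\mathbf{1}$ with $y_i \iota_n = 0$. Then
$\mathbf{1}$ lies in the thick tensor ideal generated by $B$ and
$\bigotimes_i \cofib(y_i)$.
\end{lemma}
\begin{proof}
The unit is a retract of $\cofib(y_i \iota_n)$, which is an extension of $\cofib(y_i)$ by
$\cofib(\iota_n)$. The latter has a finite filtration with graded pieces
$J^{\otimes k} \otimes B$. So for each $i$, the unit lies in the thick tensor ideal
generated by $B$ and $\cofib(y_i)$. Take the tensor product over $i$.
\end{proof}

\subsection{Uniform bounds from the generic fiber}
The following result gives the necessity of our criterion.

\begin{proposition} \label{bound}
Let $\dots \to N_2 \to N_1 \to N_0 = S$ be a tower of $S$-modules. Suppose that
$\varprojlim_n (N_n \otimes_S M)_\eta = 0$ for every discrete $I$-power torsion
$\pi_0(S)$-module $M$. Then there exists $m \geq 1$ such that $I^m$ annihilates the image
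of $\pi_0(N_m \otimes_S M) \to M$ for all such $M$.
\end{proposition}
\begin{proof}
It suffices to find, for each generator $x = x_i$, an integer $k \geq 1$ such that
$x^{2k}$ annihilates the image of $\pi_0(N_k \otimes M) \to M$ for all $M$. Suppose there
is none. Then for each $k \geq 1$ there are a discrete torsion module $M_k$ and a class
$y_k \in \pi_0(N_k \otimes M_k)$ whose image $z_k \in M_k$ satisfies $x^{2k} z_k \neq 0$.
The class $y_k$ comes from a finitely generated submodule, so we may assume that $M_k$ is
annihilated by a power of $I$. Each $x_j$ then acts nilpotently on $N_n \otimes M_k$. This
module is thus complete and torsion, and $(N_n \otimes M_k)_\eta = 0$.

Put $M = \bigoplus_{k \geq 1} M_k$, and let $P$ be the free $S$-module on
$e_1, e_2, \dots$. For $n \geq 0$, define
\[ u_n \colon P \to N_n \otimes M \]
by sending $e_k$ to the image of $y_k$ if $k \geq n$, and to zero if $k < n$. The
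composite of $u_{n+1}$ with the transition map differs from $u_n$ only on $e_n$. The
difference factors through $N_n \otimes M_n$ (and is zero for $n = 0$), so it vanishes
after applying $(-)_\eta$.

By the Milnor sequence, $\pi_0(\widehat{P})$ surjects onto the classical completion of
$\pi_0(P)$. Choose $\xi \in \pi_0(\widehat{P})$ lifting $\sum_k x^k e_k$. The images $w_n$
of $\widehat{u}_n(\xi)$ define an element of
$\varprojlim_n \pi_0 (N_n \otimes M)_\eta$. This group is a quotient of
$\pi_0 \varprojlim_n (N_n \otimes M)_\eta = 0$, so $w_0 = 0$. Since
$\widehat{M} \to \widehat{M}[1/x]$ factors through $M_\eta$, we get
$x^s \widehat{u}_0(\xi) = 0$ in $\pi_0(\widehat{M})$ for some $s$. Projecting to
$\widehat{M_k} = M_k$ gives $x^{s+k} z_k = 0$ for all $k$. This is a contradiction for
$k \geq s$.
\end{proof}

\section{Almost perfect complexes and sheaves}

Here we collect the formal properties of $\aperf(U_S)$, and of descent, that enter the
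main proof.

\subsection{The construction $\aperf(U_S)$}

\begin{proposition}[Continuity] \label{continuity}
Let $F(T)$ be either $\aperf(U_T)$ or $\aperf(U_T)_{\geq 0}$.
\begin{enumerate}
\item $F$ commutes with $\aleph_1$-filtered colimits.
\item If $\{T_n\}_{n \geq 0}$ is a tower of $T$-algebras such that $\fib(T \to T_n)$ is
$(n+1)$-connective, then $F(T) \simeq \varprojlim_n F(T_n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a connective $E_\infty$-ring $C$, let $\mathcal{P}_k(C)$ be the $\infty$-category of
compact objects of $\md(C)_{[0,k]}$. It depends only on $\tau_{\leq k} C$, and commutes
with filtered colimits in $C$ \cite[Sec.~4.5.1]{SAG}. Zariski descent and the definition
of almost perfectness give
\[ \aperf(U_T)_{\geq 0} \simeq \varprojlim_{\emptyset \neq \sigma \subset \{1, \dots, d\}}
\ \varprojlim_k \ \mathcal{P}_k \big( \widehat{T}[x_i^{-1} : i \in \sigma] \big). \]
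This limit is countable, and completion preserves $\aleph_1$-filtered colimits and
connectivity. Both claims follow for $\aperf_{\geq 0}$. They extend to
$\aperf = \bigcup_c \aperf_{\geq -c}$. For (2), this uses that an object of the limit is
uniformly bounded below, because base change along a map which is an isomorphism on
$\pi_0$ detects the connectivity of bounded-below modules.
\end{proof}

\begin{proposition}[Integral models] \label{models}
Every $E \in \aperf(U_S)_{\geq 0}$ is the restriction of a connective almost perfect
$\widehat{S}$-module $N$. For $S$-algebras $T$, one then has
$R\Gamma(U_T, E_T) \simeq (N \otimes_S T)_\eta$, naturally in $T$.
\end{proposition}
\begin{proof}
Write $U = U_S$. The modules $G_n = \fib(\widehat{S} \to \widehat{S} \otimes_R R_n)$ are
perfect and connective, they restrict to $\mathcal{O}_U$, and
$R\Gamma(U, X|_U) = \varinjlim_n \Hom(G_n, X)$ for every $\widehat{S}$-module $X$.

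We build perfect connective modules $0 = N_0 \to N_1 \to \cdots$ and compatible maps
$N_k|_U \to E$ with $k$-connective cofibers $Q_k$. Given $N_k$, the sheaf $\pi_k(Q_k)$ is
of finite type. As $U$ is quasi-affine, there is a map $\mathcal{O}_U^r[k] \to Q_k$
surjective on $\pi_k$. Its composite with $Q_k \to N_k|_U[1]$ extends to a map
$G_n^r[k] \to N_k[1]$ for some $n$; let $N_{k+1}$ be the fiber. Then $N_{k+1}|_U$ maps to
$E$ with cofiber $\cofib(\mathcal{O}_U^r[k] \to Q_k)$, as required. The colimit $N$
restricts to $E$, and is almost perfect since $N/N_k$ is $k$-connective.

Finally, $N \otimes_{\widehat{S}} \widehat{T}$ is almost perfect over $\widehat{T}$, hence
complete. It is therefore the completion of $N \otimes_S T$, which gives the last claim.
\end{proof}

\subsection{Review of descent}
The next two lemmas are standard; for the first, compare \cite[Lem.~3.1.2]{LZ}.

\begin{lemma} \label{sieves}
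For a functor $F$ from algebras to $\infty$-categories, the sieves along which $F$
descends universally form a Grothendieck topology. In particular, for maps
$S \to S' \to S''$, universal descent along both maps implies universal descent along the
composite, which in turn implies universal descent along $S \to S'$.
\end{lemma}
\begin{proof}
Extend $F$ to presheaves by sending colimits to limits. Call a map of presheaves
\emph{good} if $F$ inverts all of its base changes; it is enough to test base changes to
representables. Suppose $\mathcal{U} \subset X$ is a good sieve, and that a sieve
$\mathcal{V} \subset X$ becomes good over every member of $\mathcal{U}$. Then the maps
$\mathcal{U} \cap \mathcal{V} \to \mathcal{U} \to X$ and
$\mathcal{U} \cap \mathcal{V} \to \mathcal{V}$ are good, hence so is $\mathcal{V} \to X$.
The other axioms are clear.
\end{proof}

\begin{lemma} \label{hyper}
Let $F$ be a sheaf of $\infty$-categories for some topology on algebras. Suppose that for
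all $S$ and all $E, E' \in F(S)$, the sheaf $T \mapsto \mathrm{Map}(E_T, E'_T)$ on
$S$-algebras is hypercomplete. Then $F$ is hypercomplete.
\end{lemma}
\begin{proof}
It suffices to treat the sheaves of spaces $G = \mathrm{Fun}(\Delta^j, F)^{\simeq}$ for
$j = 0, 1$. The sheaf of paths between two sections of $G$ over $S$ is a finite limit of
mapping sheaves, so it is hypercomplete. Hypercompletion is left exact and commutes with
restriction to $S$-algebras. Hence the map from $G$ to its hypercompletion induces
equivalences on path spaces, i.e., it is a monomorphism. It is also $\infty$-connective,
and so it is an equivalence.
\end{proof}

\section{The descent theorem}

\subsection{\v{C}ech descent}

\begin{proof}[Proof of Theorem~\ref{main}]
We start with (1)$\Rightarrow$(2). As in \cite{Mat}, only $\aperf$ and $\aperf_{\geq 0}$
need attention. Indeed, $\perf$ consists of the dualizable objects of $\aperf$, and
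$E \in \perf$ has Tor-amplitude in $[a,b]$ if and only if $E[-a]$ and $E^\vee[b]$ are
connective. Let $F$ be one of these two functors.

\emph{Step 1: $F$ descends universally along $S \to \pi_0(S)$.} Let $T$ be an $S$-algebra
and put $T_n = T \otimes_S \tau_{\leq n} S$. The Postnikov tower shows that
$\tau_{\leq n} S \to \pi_0(S)$ is descendable. Hence so is the map
$\tau_{\leq n} S \to \tau_{\leq n} S \otimes_S \pi_0(S)$ through which it factors, and so
is its base change $T_n \to T_n \otimes_S \pi_0(S)$. By Theorem~\ref{mathew}(2), $F$
descends along this last map. Now pass to the limit over $n$, applying
Proposition~\ref{continuity}(2) to each term of the augmented \v{C}ech nerve.

\emph{Step 2: the case where $S$ is discrete and $f$ satisfies \eqref{star}.} Put
$S'' = S' \times S/IS$. The Koszul complex $S \otimes_R R_n$ has finitely many nonzero
homotopy groups, each annihilated by a power of $I$, so it is a finite extension of
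$S/IS$-modules. Apply Lemma~\ref{ideal} with $y_i = x_i^n$ in the $\infty$-category of
complete $S$-modules, with the completed tensor product. We find that $\widehat{S}$ lies
in the thick tensor ideal generated by $\widehat{S''}$.

Let $T$ be an $S$-algebra, and let $T''$ be the completion of $T \otimes_S S''$. By
completed base change, $\widehat{T}$ lies in the thick subcategory of complete $T$-modules
generated by the complete $T''$-modules. Complete $T$-modules form a full subcategory of
$\md(\widehat{T})$, so $\widehat{T} \to T''$ is descendable. By Theorem~\ref{mathew}(2),
$F$ descends along it. As $F$ depends only on completions, $F$ descends along
$T \to T \otimes_S S''$. The terms of the \v{C}ech nerve of this map differ from those for
$T \to T \otimes_S S'$ only by direct factors which are $S/IS$-algebras. These have empty
generic fiber, so $F$ descends along $T \to T \otimes_S S'$.

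\emph{Step 3: the case where $S$ is discrete.} By Propositions~\ref{uniform} and
\ref{approx}, $S'$ is an $\aleph_1$-filtered colimit of $S$-algebras $S'_\lambda$ to which
Step 2 applies. Totalizations of $\infty$-categories commute with $\aleph_1$-filtered
colimits. So for every $S$-algebra $T$, Proposition~\ref{continuity}(1) gives
\[ F(T) \simeq \varinjlim_\lambda \tot F(T \otimes_S S'^\bullet_\lambda)
\simeq \tot F(T \otimes_S S'^\bullet). \]

\emph{Step 4: the general case.} By Steps 1 and 3, $F$ descends universally along both of
the maps $S \to \pi_0(S) \to \pi_0(S) \otimes_S S'$. Their composite factors through $S'$,
and we conclude by Lemma~\ref{sieves}.

The implication (2)$\Rightarrow$(3) is trivial. Assume (3). Taking endomorphisms of a
shift of $\mathcal{O}$, we see that $T \mapsto \Omega^\infty T_\eta$ descends universally
along $f$. Apply this to the trivial square-zero extensions $T \oplus T[k]$ for $k \geq 0$
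and pass to a retract. It follows that $T_\eta \to \tot (T \otimes_S S'^\bullet)_\eta$
becomes an equivalence under $\Omega^\infty \Sigma^k$ for all $k \geq 0$, which is (4).

Finally, assume (4), and let $M$ be a discrete $\pi_0(S)$-module. Base change to
$S \oplus M$ gives $M_\eta \simeq \tot (M \otimes_S S'^\bullet)_\eta$. Equivalently,
$\varprojlim_n (J^{\otimes n} \otimes_S M)_\eta = 0$. Proposition~\ref{bound} yields (1).
\end{proof}

\begin{corollary} \label{closure}
The class of $\eta$-covers is stable under composition. It contains the maps
$S \to \pi_0(S)$ and all maps which become equivalences after completion. A map $f$ is an
$\eta$-cover if and only if $\pi_0(f)$ is. If $S \to S' \times S''$ is an $\eta$-cover and
$U_{S''} = \emptyset$, then $S \to S'$ is an $\eta$-cover.
\end{corollary}
\begin{proof}
All but the claim about $\pi_0(f)$ follow from Theorem~\ref{main}, Step 1, and
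Lemma~\ref{sieves}. For that claim, apply Remark~\ref{sorites} to the factorization
$\pi_0(S) \to \pi_0(S) \otimes_S S' \to \pi_0(S')$ of $\pi_0(f)$, and to the two
factorizations of $S \to \pi_0(S')$ through $\pi_0(S)$ and through $S'$.
\end{proof}

\subsection{Topologies and hyperdescent}

\begin{proof}[Proof of Theorem~\ref{topologies}]
The implication (1)$\Rightarrow$(2) follows by considering the spaces
$\mathrm{Map}(\mathcal{O}, \mathcal{O}[k])$, and so does its hypercomplete variant. Since
$\aperf(U_S)$ preserves finite products in $S$, (3)$\Rightarrow$(1) follows from
Theorem~\ref{main} and Lemma~\ref{sieves}.

Assume (2). For a connective $S$-module $M$, the functor $G_M(T) = (M \otimes_S T)_\eta$
on $S$-algebras is a retract of $T \mapsto ((S \oplus M) \otimes_S T)_\eta$. The latter is
a pushforward of the sheaf in (2). So $G_M$ is a sheaf, and it is hypercomplete if the
sheaf in (2) is.

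Consider a covering sieve generated by maps $S \to S_j$, $j \geq 1$; a finite family may
be padded with zero rings. Put $S_{(n)} = S_1 \times \dots \times S_n$. The sieve is the
union of the sieves generated by its first $n$ generators, so
\[ M_\eta \simeq \varprojlim_n \tot G_M(S_{(n)}^\bullet)
\simeq \varprojlim_n \tot_{n-1} G_M(S_{(n)}^\bullet). \]
Thus Proposition~\ref{bound} applies to the tower
$N_n = \fib(S \to \tot_{n-1} S_{(n)}^\bullet) \simeq \fib(S \to S_{(n)})^{\otimes n}$. Its
conclusion says that some $S \to S_{(m)}$ is an $\eta$-cover, which proves (3).

Lastly, suppose the sheaf in (2) is hypercomplete. By Lemma~\ref{hyper}, we must show that
$T \mapsto \Hom(E_T, E'_T)$ is hypercomplete for $E, E' \in \aperf(U_S)$. As $U_S$ is
quasi-affine, its quasi-coherent modules are generated under colimits by shifts of
$\mathcal{O}$. So we may take $E = \mathcal{O}$ and, after shifting, $E'$ connective. By
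Proposition~\ref{models}, the sheaf in question is then of the form $G_N$.
\end{proof}

The \emph{$I$-completely pure topology} has as covers the finite families $\{S \to S_j\}$
for which $S \to \prod_j S_j$ is $I$-completely pure. Hypercompleteness for it can be
tested on hypercovers by algebras, cf.~\cite[Sec.~A.5.7]{SAG}. (The argument below applies
equally to semicosimplicial hypercovers.)

\begin{lemma} \label{purelemma}
Let $S \to S^\bullet$ be a hypercover for the $I$-completely pure topology, and put
$N_k = \fib(S \to \tot_k S^\bullet)$. Then each $N_{k+1} \to N_k$ is an $I$-phantom.
\end{lemma}
\begin{proof}
Let $X \to X^\bullet$ be an augmented cosimplicial spectrum. Put $X_{-1} = X$ and
$X_k = \fib(X \to \tot_k X^\bullet)$. There are cofiber sequences
$X_k \to X_{k-1} \to C^k[-k]$, where $\pi_*(C^\bullet)$ is the normalized complex of
$\pi_*(X^\bullet)$. Induction on $k$ shows that $0 \to \pi_*(X) \to \pi_*(C^\bullet)$ is
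exact if and only if all the maps $X_k \to X_{k-1}$ vanish on homotopy groups.

Fix an $I$-torsion $S$-module $M$, and put $H_i(T) = \pi_i(M \otimes_S T)$. For the
\v{C}ech nerve of an $I$-completely pure map $T \to T'$, the transition maps
$J^{\otimes k} \otimes \iota_1$ are $I$-phantoms. So the augmented \v{C}ech complex of
$H_i$ is exact, and $H_i$ is a sheaf when regarded as a presheaf of spectra. It is
truncated, hence hypercomplete. Thus $H_i(S) \to H_i(S^\bullet)$ is a resolution, and we
apply the first paragraph to $M \to M \otimes_S S^\bullet$.
\end{proof}

\begin{corollary} \label{purehyper}
All the functors in Theorem~\ref{main}(2) are hypercomplete sheaves for the
$I$-completely pure topology.
\end{corollary}
\begin{proof}
In Lemma~\ref{purelemma}, the towers $\{\Gamma_I N_k\}_k$ and $\{N_k \otimes_R R_n\}_k$
have transition maps which vanish on homotopy groups, so their limits are zero. Hence
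$\varprojlim_k \widehat{N_k} = 0$, and then $\varprojlim_k (N_k)_\eta = 0$. So
$S \mapsto S_\eta$ is a hypercomplete sheaf, and Theorem~\ref{topologies} gives the claim
for $\aperf$. The other functors are sheaves of full subcategories by Theorem~\ref{main},
so they are hypercomplete by Lemma~\ref{hyper}.
\end{proof}

\begin{remark}
Hyperdescent does not hold for the topology of all $\eta$-covers. The map
$\OK[\epsilon]/(\epsilon^2) \to \OK$ and its iterated diagonals are $\eta$-covers, so it
becomes invertible in the hypercompletion. It is not inverted by $S \mapsto S_\eta$.
\end{remark}

\section{Solid modules}

In this section $R$ is discrete, and so is an algebra over
$\Lambda = \mathbb{Z}[x_1, \dots, x_d]$. We fix a cutoff cardinal, so that
$D(\mathbb{Z}_\sol)$ is compactly generated.

\begin{construction}[Solid modules on the generic fiber] \label{solidcons}
For a $\Lambda$-module $M$, let $c(M)$ be the $I$-completion in $D(\mathbb{Z}_\sol)$ of
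$M$ with its discrete condensed structure, and put $M^\sol = L\, c(M)$. The functor
$(-)^\sol$ is exact and lax symmetric monoidal, factors through completion, and commutes
with $\aleph_1$-filtered colimits. The value of $M^\sol$ on a point is $M_\eta$. We set
\[ \Ds(U_S) = \md_{S^\sol}(D(\mathbb{Z}_\sol)). \]
If $S$ is an open bounded $\OK$-subalgebra of a Banach $K$-algebra $A$, this is
$D((A, \mathbb{Z})_\sol)$.

The solid tensor product over $\Lambda$ of two connective $I$-complete solid modules is
$I$-complete (\cite[Lem.~2.12.9]{Man}; see also \cite[Ex.~3.5.3]{RC}). Hence
$c(M) \otimes_\Lambda c(N) \simeq c(M \otimes_\Lambda N)$ for connective $M, N$. The
functor $c$ preserves connectivity, so it commutes with geometric realizations of
connective objects. By the bar construction, $(-)^\sol$ is therefore a symmetric monoidal
functor from bounded-below $S$-modules to $\Ds(U_S)$.
\end{construction}

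The next statement is closely related to the comonadicity results of \cite[Sec.~5]{MM}.
We give a direct argument.

\begin{proposition} \label{abstract}
Let $\mathcal{C}$ be a compactly generated, stable, presentably symmetric monoidal
$\infty$-category. Let $B = \varinjlim B_\lambda$ be an $\aleph_1$-filtered colimit of
commutative algebras, each of which generates $\mathcal{C}$ as a thick tensor ideal. Then
$\mathcal{C} \to \tot \md_{B^\bullet}(\mathcal{C})$ is an equivalence.
\end{proposition}
\begin{proof}
The statement holds for each $B_\lambda$ by \cite[Prop.~3.22]{MGal}. Totalizations in
$\mathcal{C}$ commute with $\aleph_1$-filtered colimits, so
$X \simeq \tot (X \otimes B^\bullet)$ for all $X$. Thus our functor is fully faithful.

The $\infty$-category of $\aleph_1$-compact $B^n$-modules is the colimit of the
$\infty$-categories of $\aleph_1$-compact $B_\lambda^n$-modules. Indeed, the comparison
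functor is fully faithful by compactness, and its image is closed under countable colimits
and contains the free modules on compact objects. Taking totalizations, every descent
datum with $\aleph_1$-compact terms comes from some $B_\lambda^\bullet$, and hence from
$\mathcal{C}$.

It remains to show that a nonzero descent datum $Y$ receives a nonzero map from one with
$\aleph_1$-compact terms, for then the right adjoint of our functor is conservative. The
$\infty$-category of all cosimplicial $B^\bullet$-modules is compactly generated by free
modules, whose terms are compact. In it, write $Y$ as an $\aleph_1$-filtered colimit of
$\aleph_1$-compact objects $Y_\mu$; these have $\aleph_1$-compact terms. The descent data
are the objects annihilated by the countably many functors
\[ \Phi_\alpha(Z) = \cofib(B^b \otimes_{B^a} Z^a \to Z^b), \qquad
\alpha \colon [a] \to [b], \]
which preserve colimits and $\aleph_1$-compact objects. As $\Phi_\alpha(Y) = 0$, each
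$\mu$ maps to some $\mu'$ such that all the maps
$\Phi_\alpha(Y_\mu) \to \Phi_\alpha(Y_{\mu'})$ are null. Iterating and taking the
sequential colimit, we factor $Y_\mu \to Y$ through a descent datum with
$\aleph_1$-compact terms. Some $Y_\mu \to Y$ is nonzero, so we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{solid}]
Let $S \to S'$ be a uniform $\eta$-cover, and write $S' = \varinjlim S'_\lambda$ as in
Proposition~\ref{approx}. The Koszul object $\bigotimes_i \cofib(x_i^n)$ vanishes in
$\Ds(U_S)$. So by \eqref{star} and Lemma~\ref{ideal}, each $(S'_\lambda)^\sol$ generates
$\Ds(U_S)$ as a thick tensor ideal. Proposition~\ref{abstract} gives descent along
$S \to S'$. This applies to $I$-completely pure maps and, by Proposition~\ref{uniform}, to
all $\eta$-covers of a discrete ring.

Conversely, descent along $S \to S'$ gives $M^\sol \simeq \tot (M \otimes_S
S'^\bullet)^\sol$ for discrete $M$. Evaluating on a point and applying
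Proposition~\ref{bound}, we find that $S \to S'$ is an $\eta$-cover.

For hypercompleteness, let $S \to S^\bullet$ and $N_k$ be as in Lemma~\ref{purelemma}. By
Lemma~\ref{hyper}, it suffices to show $\varprojlim_k X \otimes N_k^\sol = 0$ for
$X \in \Ds(U_S)$. Write $N_{k+2}$ as an $\aleph_1$-filtered colimit of $\aleph_1$-compact
modules $N'$. By Lemma~\ref{twophantoms}, each composite $N' \to N_{k+1} \to N_k$ is null
after completion, and so after applying $(-)^\sol$. Hence
$X \otimes N_{k+2}^\sol \to X \otimes N_k^\sol$ annihilates all maps from compact objects.
This forces the limit to vanish.
\end{proof}

\section{Example: descent over classical rigid spaces}

We now take $R = \OK$ and $I = (\pi)$, and prove Theorem~\ref{affinoid}. Let $\Ob$ be the
valuation ring of an algebraic closure $\overline{K}$. An \emph{extension} of valuation
rings is an injective local map. A map $C \to C'$ of discrete rings is a \emph{$v$-cover}
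if every map from $C$ to a valuation ring extends to $C'$ after an extension of that
valuation ring.

\begin{definition}[Lifting points]
A map $C \to C'$ of discrete $\OK$-algebras \emph{lifts points} if every $\OK$-algebra map
$C \to \Ob$ extends to a map $C' \to V$, for some extension of valuation rings
$\Ob \to V$.
\end{definition}

This property is stable under underived base change. It is also stable under finite
underived tensor products over $C$, as any two extensions of $\Ob$ embed in a third.

\subsection{Polydiscs}
Let $P = \OK[t_1, \dots, t_n]$. The key point is a bound which does not depend on the
cover. The passage from regular rings to valuation rings in its proof follows
Antieau--Datta \cite{AD}.

\begin{proposition} \label{hcover}
Let $P \to C$ be a finitely presented $v$-cover, with fiber $J$. Then the map
$\pi_0(J^{\otimes (n+2)} \otimes_P M) \to M$ is zero for every discrete $P$-module $M$.
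\end{proposition}
\begin{proof}
By \cite[Th.~3.12]{Rydh}, we may assume after refining the cover that it factors as
\[ \spec(C) \xrightarrow{j} Y \xrightarrow{q} \spec(P), \]
where $q$ is proper, surjective and finitely presented, and $j$ is the disjoint union of
the members of a finite affine open cover. As $j$ is affine and faithfully flat,
$\mathcal{Q} = j_* \mathcal{O}/\mathcal{O}_Y$ is flat. Writing $q^*$ for the derived
pullback, the map $q^* J \to \mathcal{O}_Y$ factors through $\mathcal{Q}[-1]$. So the
composite $J^{\otimes m} \otimes_P M \to M \to R\Gamma(Y, q^* M)$ factors through
\[ R\Gamma(Y, \mathcal{Q}^{\otimes m} \otimes q^* M)[-m]. \]
The module $M$ has flat dimension $\leq n+1$. Indeed, it has a Koszul resolution of length
$n$ by sums of copies of $P \otimes_{\OK} M$, and $\OK$-modules have flat dimension
$\leq 1$. Hence for $m = n+2$ the displayed complex lies in negative degrees.

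By the projection formula, it remains to show that
$M \to \pi_0(M \otimes_P R\Gamma(Y, \mathcal{O}))$ is injective. We check this after the
faithfully flat base change $\OK \to \Ob$, keeping the notation $M$ and $Y$. The ring
$\Ob$ is a filtered union of regular finitely generated subrings $\Lambda_\alpha$: the
spectrum of any finitely generated subring has a regular alteration
\cite[Th.~4.1 and Th.~8.2]{dJ}, to which $\spec(\Ob)$ lifts by the valuative criterion.
For large $\alpha$, the scheme $Y$ descends to compatible proper surjective schemes
$Y_\alpha \to \spec \Lambda_\alpha[t]$. Since $\Lambda_\alpha[t]$ is regular, the map
$\Lambda_\alpha[t] \to R\Gamma(Y_\alpha, \mathcal{O})$ admits a retraction in the derived
category, by Bhatt's theorem \cite[Th.~1.2]{Bha}. So our map is the filtered colimit of
the injections $M \to \pi_0(M \otimes_{\Lambda_\alpha[t]} R\Gamma(Y_\alpha, \mathcal{O}))$.
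\end{proof}

\begin{corollary} \label{polydisc}
Let $D = \OK\langle t_1, \dots, t_n \rangle$. A map $D \to C'$ which lifts points is an
$\eta$-cover.
\end{corollary}
\begin{proof}
An $\OK$-algebra map $P \to \Ob$ lands in a finite extension of $K$, so it extends to $D$.
Hence $P \to C'$ lifts points. Write $C'$ as a filtered colimit of finitely presented
discrete $P$-algebras $C = P[u_1, \dots, u_r]/(g_1, \dots, g_s)$. Each $P \to C$ lifts
points.

We claim that $P \to C \times P[1/\pi] \times P/\pi$ is a $v$-cover. Recall Robinson's
theorem \cite{Rob} that every extension of nontrivially valued algebraically closed fields
is elementary. For $t \in \Ob^n$, the system $g(t,u) = 0$ has an integral solution $u$ in
a valued extension of $\overline{K}$, and hence in $\overline{K}$. So the sentence ``for
all integral $t$ there is an integral $u$ with $g(t,u) = 0$'' holds in $\overline{K}$, and
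therefore in all its algebraically closed valued extensions. Now let $P \to W$ be a map to
a valuation ring, which we may assume has algebraically closed fraction field. If $\pi$ is
zero or a unit in $W$, there is nothing to prove. Otherwise $\Frac(W)$ is a valued
extension of $K$, hence of $\overline{K}$, and $P \to W$ extends to $C$. This proves the
claim.

The conclusion of Proposition~\ref{hcover} passes to filtered colimits. So
$P \to C' \times P[1/\pi] \times P/\pi$ is an $\eta$-cover. The last two factors have
empty generic fiber, so $P \to C'$ is an $\eta$-cover by Corollary~\ref{closure}. Then so
is the composite $D \to D \otimes_P C' \to C'$, whose second map is an equivalence after
completion.
\end{proof}

\subsection{General affinoid algebras}
In the next proof all tensor products are underived. This is harmless, since by
Remark~\ref{sorites} and Corollary~\ref{closure}, $\eta$-covers of discrete rings are
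stable under underived base change. We use two facts recalled or proved in \cite{Mat}.
First, a finite $\pi$-torsion-free module over $\OK\langle t_1, \dots, t_n\rangle$ is
finitely presented \cite[Th.~6.7]{Mat}. Second, a finitely presented $v$-cover is
descendable \cite[Th.~5.5]{Mat} (after \cite{BS}). In particular, a finite, finitely
presented map which is surjective on spectra is an $\eta$-cover.

\begin{proposition} \label{lifts}
Let $S$ be a $\pi$-torsion-free quotient of $\OK\langle s_1, \dots, s_r \rangle$. A map
$S \to C'$ which lifts points is an $\eta$-cover.
\end{proposition}
\begin{proof}
Suppose first that $S$ is a domain, finite over a subring
$D = \OK\langle t_1, \dots, t_n \rangle$. Let $\Omega$ be a finite normal extension of
$\Frac(D)$ containing $S$. Let $\Sigma$ be the finite set of $D$-algebra embeddings
$S \to \Omega$, and let $\widetilde{S} \subset \Omega$ be the subring generated by their
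images. The map
\[ g \colon S \otimes_D \widetilde{S} \to \prod_{\sigma \in \Sigma} \widetilde{S},
\qquad a \otimes b \mapsto (\sigma(a) b)_\sigma, \]
is finite and finitely presented. It is also surjective on spectra. To see this, take maps
$\alpha \colon S \to k$ and $\beta \colon \widetilde{S} \to k$ to an algebraically closed
field which agree on $D$, and extend both to the integral closure of $D$ in $\Omega$. As
$D$ is integrally closed, the two extensions differ by an automorphism of $\Omega$ over
$\Frac(D)$ \cite[Ch.~V, \S 2, no.~3]{Bou}. So $\alpha = \beta \sigma$ for some
$\sigma \in \Sigma$. Thus $g$ is an $\eta$-cover.

Let $\widetilde{C}$ be the tensor product over $\widetilde{S}$ of the algebras
$C' \otimes_{S, \sigma} \widetilde{S}$, for $\sigma \in \Sigma$. Then
$\widetilde{S} \to \widetilde{C}$ lifts points. Every map $D \to \Ob$ extends to the
integral extension $\widetilde{S}$, so $D \to \widetilde{C}$ lifts points, and it is an
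$\eta$-cover by Corollary~\ref{polydisc}. The two maps
\[ S \to S \otimes_D \widetilde{C} \to \prod_{\sigma \in \Sigma} \widetilde{C} \]
are base changes of $D \to \widetilde{C}$ and of $g$, so their composite is an
$\eta$-cover. Its $\sigma$-component is
$S \xrightarrow{\sigma} \widetilde{S} \to \widetilde{C}$, which factors through $C'$.
Hence $S \to C'$ is an $\eta$-cover.

In general, let $\mathfrak{p}_j$ be the finitely many minimal primes of $A = S[1/\pi]$.
For each $j$, choose a Noether normalization
$K\langle t_1, \dots, t_{n_j} \rangle \subset A/\mathfrak{p}_j$, and let $S_j$ be the
image of $\OK\langle s, t \rangle \to A/\mathfrak{p}_j$. A finite map of affinoid algebras
is integral on power-bounded elements \cite[6.3.4/1]{BGR}. So the images of the $t$'s are
integral over $\OK\langle s \rangle$, and the images of the $s$'s are integral over
$\OK\langle t \rangle$. It follows that $S_j$ is finite over both $S$ and
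$\OK\langle t \rangle$. The map $S \to \prod_j S_j$ is finite and finitely presented, with
nilpotent kernel, so it is an $\eta$-cover. By the first case, each
$S_j \to S_j \otimes_S C'$ is an $\eta$-cover, and hence so is their product. The
composite $S \to \prod_j S_j \otimes_S C'$ factors through $C'$, which completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{affinoid}]
If $S \to S'$ is an $\eta$-cover, descent holds by Theorem~\ref{main}. If descent holds,
then the almost perfect module $A/\mathfrak{m}$ has nonzero derived base change to $B$.
That base change is a connective ring with $\pi_0 = B/\mathfrak{m}B$, so
$\mathfrak{m} B \neq B$.

Suppose finally that $\mathfrak{m}B \neq B$ for all $\mathfrak{m}$. By
Proposition~\ref{lifts}, it suffices to show that $S \to S'$ lifts points. Given
$S \to \Ob$, the kernel of $A \to \overline{K}$ is a maximal ideal $\mathfrak{m}$. Choose
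a map from $B/\mathfrak{m}B$ to an algebraically closed field $k$. As $S'$ is
$\pi$-adically complete, $\pi$ lies in its Jacobson radical. So the image of $S'$ lies in
a valuation ring $V$ of $k$ in which $\pi$ is not a unit, and then $V \cap K = \OK$.
Extend $A/\mathfrak{m} \to k$ to an embedding $\overline{K} \to k$. The valuation of $K$
extends uniquely to $\overline{K}$, so $V \cap \overline{K} = \Ob$. Thus $S' \to V$ is the
desired lift.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} Y.~Andr\'e and L.~Fiorot, \emph{On the canonical, fpqc, and finite topologies
on affine schemes. The state of the art}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
\textbf{23} (2022), 81--114.

\bibitem{And} G.~Andreychev, \emph{Pseudocoherent and perfect complexes and vector bundles
on analytic adic spaces}, arXiv:2105.12591.

\bibitem{AM} J.~Ansch\"utz and L.~Mann, \emph{Descent for solid quasi-coherent sheaves on
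perfectoid spaces}, arXiv:2403.01951.

\bibitem{AD} B.~Antieau and R.~Datta, \emph{Valuation rings are derived splinters}, Math.
Z. \textbf{299} (2021).

\bibitem{Bha} B.~Bhatt, \emph{On the direct summand conjecture and its derived variant},
Invent. Math. \textbf{212} (2018).

\bibitem{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine
Grassmannian}, Invent. Math. \textbf{209} (2017).

\bibitem{BG} S.~Bosch and U.~G\"ortz, \emph{Coherent modules and their descent on relative
rigid spaces}, J. Reine Angew. Math. \textbf{495} (1998).

\bibitem{BGR} S.~Bosch, U.~G\"untzer, and R.~Remmert, \emph{Non-Archimedean analysis},
Springer, 1984.

\bibitem{Bou} N.~Bourbaki, \emph{Commutative algebra, Chapters 1--7}, Springer, 1989.

\bibitem{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math.
IH\'ES \textbf{83} (1996).

\bibitem{Dri} V.~Drinfeld, \emph{Infinite-dimensional vector bundles in algebraic
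geometry: an introduction}, The unity of mathematics, Progr. Math. 244, Birkh\"auser,
2006.

\bibitem{LNRZ} S.~Li, W.~Nizio{\l}, E.~Reinecke, and B.~Zavyalov, \emph{Poincar\'e duality
for pro-\'etale $\mathbf{Q}_p$-local systems}, arXiv:2609.12110.

\bibitem{LZ} Y.~Liu and W.~Zheng, \emph{Enhanced six operations and base change theorem
for higher Artin stacks}, arXiv:1211.5948.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem{Man} L.~Mann, \emph{A $p$-adic 6-functor formalism in rigid-analytic geometry},
arXiv:2206.02022.

\bibitem{MM} Z.~Mao and S.~Mondal, \emph{On a question of Bhatt}, arXiv:2612.37867.

\bibitem{MGal} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math.
\textbf{291} (2016).

\bibitem{Mat} A.~Mathew, \emph{Faithfully flat descent of almost perfect complexes in
rigid geometry}, J. Pure Appl. Algebra \textbf{226} (2022); arXiv:1912.10968.

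\bibitem{MNN} A.~Mathew, N.~Naumann, and J.~Noel, \emph{Nilpotence and descent in
equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017).

\bibitem{Mik1} Y.~Mikami, \emph{Faithfully flat descent of quasi-coherent complexes on
rigid analytic varieties via condensed mathematics}, arXiv:2206.14795.

\bibitem{Mik2} Y.~Mikami, \emph{Fppf-descent for condensed animated rings},
arXiv:2311.13408.

\bibitem{Rob} A.~Robinson, \emph{Complete theories}, North-Holland, 1956.

\bibitem{RC} J.~E.~Rodr\'iguez Camargo, \emph{Notes on solid geometry}, arXiv:2603.03012.

\bibitem{Rydh} D.~Rydh, \emph{Submersions and effective descent of \'etale morphisms},
Bull. Soc. Math. France \textbf{138} (2010).

\bibitem{Zel} I.~Zelich, \emph{The miracle of flatness in algebraic geometry},
arXiv:2607.17406.

\end{thebibliography}

\end{document}
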